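\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
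\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cdga}{\ensuremath{\mathsf{cdga}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Jump loci of arbitrary rank]{Jump loci of arbitrary rank under trivial rank one resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55N25. Secondary 17B56, 20J06, 55P62.}
\keywords{Representation variety, characteristic variety, resonance variety, Malcev Lie algebra, solvmanifold.}

\begin{abstract}
We study finite complexes and finite-dimensional commutative differential graded algebras whose rank one jump loci have the origin as an isolated point. We prove that their Malcev Lie algebras are finite-dimensional. We deduce that near the origin, in every rank, each non-empty depth $1$ jump locus consists of the representations with a non-zero fixed vector. The rank one condition is also necessary for this conclusion. Our result removes the hypothesis on flat connections from a theorem of Papadima and Paunescu, and extends their computations for solvmanifolds and Lie algebras from $\SL_2$ to all linear algebraic groups.
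\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

Jump loci record how the cohomology of a space varies with a local system of coefficients. Let $X$ be a connected CW-complex of finite type with fundamental group $\pi$, and let $\iota\colon \GG\to\GL(V)$ be a rational representation of a complex linear algebraic group. The \emph{characteristic varieties} in degree $i$ and depth $r$ are the closed sets
\[
\VV^i_r(X,\iota)=\{\rho\in\Hom(\pi,\GG)\mid \dim H^i(X,{}_{\iota\rho}V)\ge r\}.
\]
They have an algebraic counterpart. Let $A$ be a connected commutative differential graded algebra (\cdga) of finite type over $\C$, and let $\theta\colon\g\to\gl(V)$ be a Lie representation. A \emph{flat connection} is a tensor $\omega=\sum_j a_j\otimes g_j\in A^1\otimes\g$ with $d\omega+\frac12[\omega,\omega]=0$. It defines a differential $d_\omega(a\otimes v)=da\otimes v+\sum_j a_ja\otimes\theta(g_j)v$ on $A\otimes V$. The flat connections form a variety $\F(A,\g)$, which contains the \emph{resonance varieties}
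\[
\RR^i_r(A,\theta)=\{\omega\in\F(A,\g)\mid \dim H^i(A\otimes V,d_\omega)\ge r\}.
\]
We always take $\g$ and $V$ finite-dimensional, with $V\neq0$. In the rank one case ($\iota=\id_{\C^\times}$, $\theta=\id_\C$) we write $\VV^i_r(X)$ and $\RR^i_r(A)$. A subscript $(0)$ or $(1)$ denotes the reduced analytic germ at the origin. Dimca and Papadima \cite{DP} showed that the topological and algebraic germs are isomorphic when $A$ is a model of $X$.

M\u acinic, Papadima, Popescu and Suciu \cite{MPPS} asked how much of the higher rank picture is determined by rank one. They introduced the subvariety $\F^1(A,\g)$ of connections $\eta\otimes g$ with $d\eta=0$, and its subvariety $\Pi(A,\theta)$ of those that can be so written with $\det\theta(g)=0$. Papadima and Paunescu \cite[Theorem 1.1]{PP} proved that $\RR^i_1(A,\theta)_{(0)}=\Pi(A,\theta)_{(0)}$ whenever $H^i(A)\ne0$, for a finite-dimensional $A$ satisfying two hypotheses:
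\begin{itemize}
\item[(H1)] $0$ is an isolated point of $\bigcup_i\RR^i_1(A)$;
\item[(H2)] $\F(A,\g)_{(0)}=\F^1(A,\g)_{(0)}$.
\end{itemize}
They verified both for $\g=\fsl_2$, when $A$ is Kasuya's model of a solvmanifold or the cochain algebra of a finite-dimensional Lie algebra. Hypothesis (H2) is very restrictive. It fails as soon as $\dim H^1(A)\ge2$ and $\g$ has a two-dimensional abelian subalgebra, as does every semisimple Lie algebra of rank at least $2$.

We show that (H1) alone determines the depth $1$ germs, for every $\g$. Write $\Rep(\n,\g)$ for the variety of Lie homomorphisms $\n\to\g$. For a nilpotent Lie algebra $\n$, set
\[
\Pi(\n,\theta)=\{\varphi\in\Rep(\n,\g)\mid \det\theta(\varphi(x))=0\ \text{for all}\ x\in\n\}.
\]
This is the set of those $\varphi$ for which $\theta\varphi(\n)$ kills a non-zero vector (Lemma \ref{lem:fix}). Recall from \cite{MPPS} that $\F(A,\g)=\Rep(\h(A),\g)$, where $\h(A)$ is the holonomy Lie algebra of $A$.

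\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:converse}]
\label{thm:intro1}
Let $A$ be a connected, finite-dimensional $\cdga$ with $H^i(A)=0$ for $i>q$. Assume that $0$ is an isolated point of $\bigcup_i\RR^i_1(A)$.
\begin{enumerate}
\item The Lie algebra $\h(A)$ has a largest nilpotent quotient $\n$, and $\dim\n\le q$.
\item For every $\g$, the quotient map induces $\F(A,\g)_{(0)}\simeq\Rep(\n,\g)_{(0)}$.
\item For every $\theta\colon\g\to\gl(V)$, this isomorphism identifies
\[
\RR^i_1(A,\theta)_{(0)}=
\begin{cases}
\emptyset&\text{if $H^i(A)=0$,}\\
\Pi(\n,\theta)_{(0)}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
Conversely, suppose that $\RR^i_1(A,\theta)_{(0)}\subseteq\RR^0_1(A,\theta)_{(0)}$ for all $i$, for a single $\theta$ with $\det\circ\,\theta\not\equiv0$. Then $0$ is an isolated point of $\bigcup_i\RR^i_1(A)$.
\end{theorem}

When (H2) holds, part (3) is the theorem of \cite{PP}. For $\g=\fsl_2$, part (2) shows that \emph{{\rm(H2)} is a consequence of {\rm(H1)}} (Corollary \ref{cor:sl2}). The topological version needs no finite model.

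\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro2}
Let $X$ be a connected CW-complex of finite type with $H^i(X,\C)=0$ for $i>q$. Assume that $1$ is an isolated point of $\VV^i_1(X)$ whenever $H^i(X,\C)\ne0$. Then the complex Malcev Lie algebra $\n$ of $\pi$ has dimension at most $q$. For every $\iota\colon\GG\to\GL(V)$, with tangent map $\theta\colon\g\to\gl(V)$, the exponential induces an isomorphism $\Hom(\pi,\GG)_{(1)}\simeq\Rep(\n,\g)_{(0)}$, under which
\[
\VV^i_1(X,\iota)_{(1)}=
\begin{cases}
\emptyset&\text{if $H^i(X,\C)=0$,}\\
\Pi(\n,\theta)_{(0)}&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In Section \ref{sec:solv} we apply these results to virtually polycyclic groups and to finite-dimensional Lie algebras. This extends Theorems 1.2 and 1.3 of \cite{PP} from rank two to arbitrary $\GG$ and $\g$.

Several special cases were known. For nilpotent Lie algebras, the formula in part (3) follows from Dixmier's theorems \cite{Dix}. The equality $\F(A,\fsl_2)=\F^1(A,\fsl_2)$ is proved in \cite{MPPS} for nilpotent Lie algebras, and for \cdga's with zero differential or Gysin models of quasi-projective manifolds, when the cohomology algebra has trivial resonance in degree $1$. For a lattice in a solvable Lie group, Kasuya \cite{K} embedded $\Hom(\pi,\GG)_{(1)}$ linearly in the representation germ of the nilshadow. Finitely generated nilpotent groups have trivial rank one jump loci \cite{MP}, and our bound on $\dim\n$ is a converse at the level of Malcev completions.

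That bound is the main point of the paper. To prove it, we show in Section \ref{sec:triv} that finite-dimensionality of cohomology passes from abelian to nilpotent covers, in completed form. The abelian case goes back to Dwyer and Fried \cite{DF} and to \cite{DPS}. A passage from characters to nilpotent quotients also occurs, for Novikov homology, in the work of Fisher and Klinge \cite{FK}. The other ingredient, in Section \ref{sec:nilp}, is that tensoring with a non-zero nilpotent module preserves both the vanishing and the non-vanishing of cohomology.

Section \ref{sec:depth} concerns higher depth. There we compute all twisted Betti numbers near the origin for $\g=\fsl_2$, and prove the following.

\begin{theorem}[Theorem \ref{thm:depth}]
\label{thm:intro3}
In the setting of Theorem \ref{thm:intro1} or \ref{thm:intro2}, let $b_i$ be the $i$-th untwisted Betti number. If $\g=\fsl_2$, or if $i=1$, then the germ in degree $i$ and depth $r$ equals $\Pi(\n,\theta)_{(0)}$ for all $1\le r\le b_i$.
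\end{theorem}

We do not know whether this holds for all $\g$ and $i$. Already for tori, that statement is equivalent to the Buchsbaum--Eisenbud--Horrocks conjecture for complex power series rings (Remark \ref{rem:beh}).

\section{Nilpotent coefficients}
\label{sec:nilp}

We treat the algebraic and topological settings together. From now on, $X$ denotes one of the following.
\begin{itemize}
\item[(a)] A connected $\cdga$ $A$ of finite type. We put $\HH=\F(A,\g)$ and $\JJ^i_r=\RR^i_r(A,\theta)$.
\item[(b)] A connected CW-complex of finite type, with fundamental group $\pi$. We put $\HH=\Hom(\pi,\GG)$ and $\JJ^i_r=\VV^i_r(X,\iota)$, and $\theta\colon\g\to\gl(V)$ is the tangent map of $\iota$.
\end{itemize}
In both cases $H^i$ is the untwisted complex cohomology, $b_i=\dim H^i$, and $o\in\HH$ is the origin. The sets $\JJ^i_r$ are closed, and $o\in\JJ^i_1$ if and only if $b_i\ne0$.

In case (a), $\h(A)$ is the Lie algebra generated by $(A^1)^*$, subject to the relations that make the canonical element of $A^1\otimes(A^1)^*$ flat. Let $\n_c$ be its largest nilpotent quotient of class at most $c$. In case (b), let $\n_c$ be the Lie algebra of the complex Malcev completion $N_c$ of the largest nilpotent quotient of $\pi$ of class at most $c$ \cite[Appendix A]{Q}. Every homomorphism from $\pi$ to a complex unipotent group of class at most $c$ factors uniquely through a morphism of algebraic groups defined on $N_c$.

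In both cases the $\n_c$ are finite-dimensional and form a tower of surjections, and their common abelianization $\n_1$ is dual to $H^1$. The \emph{Malcev Lie algebra} of $X$ is $\m=\varprojlim\n_c$. By a \emph{nilpotent quotient} we mean a quotient $\kk$ of some $\n_c$, and we write $K$ for the corresponding unipotent group. In case (b), $\bar\gamma\in K$ is the image of $\gamma\in\pi$.

Let $W$ be a $\kk$-module which is a union of finite-dimensional submodules. In case (a) it carries a flat connection. In case (b) it is a $\pi$-module, with $\gamma$ acting by the exponential of $\log\bar\gamma\in\kk$. The twisted cohomology $H^i(W)$ is computed by a complex
\begin{equation}
\label{eq:complex}
W^{c_0}\xrightarrow{\ D_0\ }W^{c_1}\xrightarrow{\ D_1\ }W^{c_2}\longrightarrow\cdots .
\end{equation}
Here $c_j$ is $\dim A^j$ or the number of $j$-cells, and the $D_j$ are matrices independent of $W$, with entries in the enveloping algebra of $\h(A)$ or in $\C\pi$. Short exact sequences of modules therefore give long exact sequences. We set $h^i(W)=\dim H^i(W)$.

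Each $\lambda\in H^1$ defines a one-dimensional $\n_1$-module $\C_\lambda$. The matrices $D_j(\lambda)$ obtained by taking $W=\C_\lambda$ are holomorphic in $\lambda$. More generally, $\varphi\in\Rep(\kk,\g)$ turns $V$ into a $\kk$-module $V_\varphi$, and defines a point $E(\varphi)\in\HH$. In case (a), $E(\varphi)$ is the composite $\h(A)\to\kk\to\g$. In case (b),
\[
E(\varphi)(\gamma)=\exp_\GG\varphi(\log\bar\gamma),
\]
which is a homomorphism because $K$ is simply connected. By construction, $E(\varphi)\in\JJ^i_r$ if and only if $h^i(V_\varphi)\ge r$.

Call a finite-dimensional $\kk$-module \emph{nilpotent} if all its composition factors are trivial. The next proof uses the splitting of the trace map, a device familiar from modular representation theory \cite{BC}.

\begin{prop}
\label{prop:twist}
Let $W$ be a finite-dimensional $\kk$-module, and let $U$ be a nilpotent $\kk$-module of dimension $\ell>0$. Then, for all $i$,
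\[
\ell^{-1}\,h^i(W)\le h^i(W\otimes U)\le \ell\, h^i(W).
\]
\end{prop}

\begin{proof}
The module $W\otimes U$ has a filtration with $\ell$ quotients isomorphic to $W$, which gives the upper bound. The composite $\C\to U\otimes U^*\to\C$ of the coevaluation and the trace is multiplication by $\ell\ne0$. Hence $W$ is a direct summand of $W\otimes U\otimes U^*$. Applying the upper bound to $W\otimes U$ and the nilpotent module $U^*$, we get
\[
h^i(W)\le h^i(W\otimes U\otimes U^*)\le\ell\,h^i(W\otimes U).\qedhere
\]
\end{proof}

A finite-dimensional module $W$ over the nilpotent Lie algebra $\kk$ is the direct sum of its generalized weight spaces $W^\lambda$. Its weights $\lambda$ are linear forms vanishing on $[\kk,\kk]$, hence elements of $H^1$, and $W^\lambda=\C_\lambda\otimes U_\lambda$ with $U_\lambda$ nilpotent \cite[Chapter II]{J}. Proposition \ref{prop:twist} thus gives the following extension of a criterion proved in \cite{MPPS} for connections in $\F^1(A,\g)$.

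\begin{theorem}
\label{thm:weights}
For a finite-dimensional $\kk$-module $W$, we have $H^i(W^\lambda)\neq0$ if and only if $W^\lambda\ne0$ and $H^i(\C_\lambda)\ne0$. In particular, $H^i(W)\ne0$ if and only if $H^i(\C_\lambda)\ne0$ for some weight $\lambda$ of $W$.
\end{theorem}

\begin{lemma}
\label{lem:fix}
For $\varphi\in\Rep(\kk,\g)$, the following are equivalent: $\varphi\in\Pi(\kk,\theta)$; the zero weight space $V^0_\varphi$ is non-zero; $\kk$ kills a non-zero vector of $V_\varphi$.
\end{lemma}

\begin{proof}
We have $\det\theta(\varphi(x))=\prod_\lambda\lambda(x)^{\dim V^\lambda_\varphi}$, and a product of linear forms vanishes identically only if one factor does. The second equivalence is Engel's theorem.
\end{proof}

\section{Trivial resonance and Malcev Lie algebras}
\label{sec:triv}

\begin{definition}
\label{def:triv}
$X$ has \emph{trivial resonance} in degree $i$ if $H^i(\C_\lambda)=0$ for all $\lambda\ne0$ in some neighborhood of $0$ in $H^1$.
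\end{definition}

Equivalently, the germ at the origin of $\RR^i_1(A)$, or of $\VV^i_1(X)$, is a point or is empty. Unlike \cite{PP}, we allow the empty germ. The condition always holds for $i=0$, and whenever $b_i=0$.

Let $\kk$ be a nilpotent quotient. We view the coordinate ring $\OO(K)$ as a $\kk$-module by left translations, and set
\[
M^i(K)=H^i(\OO(K)).
\]
The constant functions show that $M^0(K)\neq0$. Right translations commute with left ones, so they act on the complex \eqref{eq:complex}. This makes $M^i(K)$ a $\kk$-module on which every element of $\kk$ acts locally nilpotently.

Let $z\ne0$ be central in $\kk$, and put $\bar K=K/\exp(\C z)$. In exponential coordinates $K=\bar K\times\C$, and $z$ acts on the right by differentiation in the last coordinate. We obtain an exact sequence $0\to\OO(\bar K)\to\OO(K)\xrightarrow{z}\OO(K)\to0$ of modules for left translations, and hence exact sequences
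\begin{equation}
\label{eq:les}
M^i(\bar K)\longrightarrow M^i(K)\xrightarrow{\ z\ }M^i(K)\longrightarrow M^{i+1}(\bar K).
\end{equation}

The first lemma is essentially known \cite{DF,DPS}. We give the proof in the form that we need.

\begin{lemma}
\label{lem:abelian}
If $X$ has trivial resonance in degree $i$ and $\kk$ is abelian, then $M^i(K)$ is finite-dimensional.
\end{lemma}

\begin{proof}
Here $\kk^*\subseteq H^1$. Let $R$ be the ring of germs at $0$ of holomorphic functions on $\kk^*$. Its completion $\widehat R=\prod_j\Sym^j\kk$ acts on the polynomial ring $\OO(K)$ by constant coefficient differential operators, extending the action of $\kk$ by left translations. The pairing $\langle F,f\rangle=(F\cdot f)(0)$ identifies $\widehat R$ with the dual of $\OO(K)$, and the transpose of the operator $F$ with multiplication by $F$.

The entries of $D_j$ act on $\OO(K)$ through the Taylor series of the entries of $D_j(\lambda)$. Let $\mathcal K$ be the $i$-th homology sheaf of the complex of free analytic sheaves on $\kk^*$ whose differentials are the transposes of the $D_j(\lambda)$. Since $\widehat R$ is flat over $R$, we find $M^i(K)^*\simeq\mathcal K_0\otimes_R\widehat R$.

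If a complex of finite free modules over a local ring becomes exact in degree $i$ over the residue field, it is exact in degree $i$. So $\mathcal K_\lambda=0$ for all small $\lambda\neq0$. As $\mathcal K$ is coherent, the analytic Nullstellensatz shows that $\mathcal K_0$ has finite length.
\end{proof}

The next lemma makes it possible to go beyond abelian quotients.

\begin{lemma}
\label{lem:trace}
Let $M$ be a $\kk$-module, and let $z\in[\kk,\kk]$ be central in $\kk$. If $z$ acts locally nilpotently on $M$, with finite-dimensional kernel, then $M$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $P=M^*$ be the contragredient module, and put $M_j=\ker(z^j\colon M\to M)$. Dualizing $0\to M_j\to M\xrightarrow{z^j}M$ gives $P/z^jP=M_j^*$. Since $M=\bigcup_jM_j$, it follows that $P=\varprojlim P/z^jP$. Thus $P$ is a complete $\C[[t]]$-module, with $t$ acting as $z$. It is finitely generated, because $P/tP=M_1^*$ is finite-dimensional.

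Every element of $\kk$ commutes with $z$, so it is continuous for the $t$-adic topology and hence $\C[[t]]$-linear. Therefore $\kk$ acts linearly on the $\C((t))$-vector space $P\otimes_{\C[[t]]}\C((t))$, of finite dimension $s$, say. The trace of $z$ on this space is $st$. It is also zero, since $z$ is a sum of commutators. Hence $s=0$, and $P$ is a finitely generated torsion module. So $P$ and $M$ are finite-dimensional.
\end{proof}

\begin{prop}
\label{prop:finite}
If $X$ has trivial resonance in degree $i$, then $M^i(K)$ is finite-dimensional for every nilpotent quotient $\kk$.
\end{prop}

\begin{proof}
We use induction on $\dim\kk$. The abelian case is Lemma \ref{lem:abelian}. If $\kk$ is not abelian, choose $z\neq0$ in the last non-zero term of its lower central series. Then $z$ is central and lies in $[\kk,\kk]$. By \eqref{eq:les}, the kernel of $z$ on $M^i(K)$ is a quotient of $M^i(\bar K)$, which is finite-dimensional by induction. Lemma \ref{lem:trace} completes the proof.
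\end{proof}

\begin{theorem}
\label{thm:malcev}
If $X$ has trivial resonance in all degrees $i\le q$ and $b_{q+1}=0$, then $\dim\m\le q$.
\end{theorem}

\begin{proof}
Suppose not. Then $\dim\n_c\ge q+1$ for some $c$. Factoring out central lines one at a time, we obtain nilpotent quotients whose groups form a chain
\[
K_{q+1}\to K_q\to\dots\to K_0=\{1\},
\]
where $\dim K_j=j$ and each map has a one-dimensional central kernel.

We claim that $M^i(K_{q+1-i})\ne0$ for $0\le i\le q+1$. This holds for $i=0$. Assume it for some $i\le q$, and consider \eqref{eq:les} with $K=K_{q+1-i}$ and $\bar K=K_{q-i}$. By Proposition \ref{prop:finite}, $z$ is a nilpotent endomorphism of the non-zero finite-dimensional space $M^i(K)$. It is therefore not onto, and so $M^{i+1}(\bar K)\ne0$. This proves the claim.

For $i=q+1$, the claim says that $H^{q+1}=M^{q+1}(K_0)\ne0$, a contradiction.
\end{proof}

\begin{remark}
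\label{rem:sharp}
The bound is attained by every nilmanifold of dimension $q$. For the cochain algebra of a nilpotent Lie algebra, the theorem gives back Dixmier's result that the Betti numbers have no gaps \cite{Dix}. For a finite complex $X$ whose Malcev Lie algebra has dimension greater than $\dim X$, it shows that some $\VV^i_1(X)$ has a positive-dimensional component through $1$.
\end{remark}

\section{Germs at the origin}
\label{sec:germs}

We first identify the ambient germ. The argument by Artin rings is that of Goldman and Millson \cite{GM}, and the statement is an explicit case of \cite[Theorem A]{DP}.

\begin{prop}
\label{prop:ambient}
If $\n=\m$ is finite-dimensional, then $E$ induces an isomorphism $\Rep(\n,\g)_{(0)}\simeq\HH_{(o)}$.
\end{prop}

\begin{proof}
During this proof, both sides carry their natural, possibly non-reduced structures. The map $E$ is the restriction of a holomorphic map on $\Hom_\C(\n,\g)$. In case (a) this map is linear, with values in $A^1\otimes\g$. In case (b) it is $\varphi\mapsto(\exp_\GG\varphi(\log\bar\gamma_j))_j\in\GG^m$, where $\gamma_1,\dots,\gamma_m$ generate $\pi$.

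Let $B$ be an Artinian local $\C$-algebra with maximal ideal $I$. The $B$-points of $\Rep(\n,\g)$ based at $0$ are the Lie homomorphisms $\n\to\g\otimes I$. The $B$-points of $\HH$ based at $o$ are the homomorphisms from $\h(A)$ to the nilpotent Lie algebra $\g\otimes I$, or from $\pi$ to the unipotent group $\exp(\g\otimes I)$. Since $\n=\n_c$ for all large $c$, the universal property of $\n_c$ shows that $E$ is a bijection between these two sets.

An analytic local algebra embeds in its completion. So the equations of $\HH$ pull back to zero on the germ of $\Rep(\n,\g)$, and $E$ is a morphism of germs inducing an isomorphism on completed local rings. The homomorphism of analytic local algebras is then injective. It is also surjective, being surjective on cotangent spaces. We conclude by passing to reduced germs.
\end{proof}

\begin{theorem}
\label{thm:main}
Assume that $X$ has trivial resonance in all degrees $i\le q$, and that $b_{q+1}=0$. Then $\n=\m$ has dimension at most $q$, and $E$ induces an isomorphism $\Rep(\n,\g)_{(0)}\simeq\HH_{(o)}$. For all $\varphi$ in a neighborhood of $0$,
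\begin{equation}
\label{eq:zero}
H^i(V_\varphi)=H^i(V_\varphi^0)\qquad\text{for}\quad i\le q.
\end{equation}
For $i\le q$, the germ $(\JJ^i_1)_{(o)}$ is empty if $b_i=0$, and corresponds to $\Pi(\n,\theta)_{(0)}$ if $b_i\ne0$.
\end{theorem}

\begin{proof}
The first two assertions are Theorem \ref{thm:malcev} and Proposition \ref{prop:ambient}. Choose a neighborhood $\Omega$ of $0$ in $H^1$ such that $H^i(\C_\lambda)=0$ for $0\ne\lambda\in\Omega$ and $i\le q$. If $\lambda$ is a weight of $V_\varphi$ and $x\in\n$, then $\lambda(x)$ is an eigenvalue of $\theta\varphi(x)$. Letting $x$ run through a basis of $\n$, we see that all weights of $V_\varphi$ lie in $\Omega$ once $\varphi$ is close to $0$.

For such $\varphi$, Theorem \ref{thm:weights} gives $H^i(V^\lambda_\varphi)=0$ for $\lambda\ne0$, which proves \eqref{eq:zero}. By the same theorem, $H^i(V^0_\varphi)\ne0$ if and only if $b_i\ne0$ and $V^0_\varphi\ne0$. By Lemma \ref{lem:fix}, the last condition means that $\varphi\in\Pi(\n,\theta)$.
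\end{proof}

If $b_i=0$ for all $i>q$, the germs in degrees above $q$ are empty. So Theorem \ref{thm:main} contains Theorem \ref{thm:intro2} and parts (1)--(3) of Theorem \ref{thm:intro1}. The converse in Theorem \ref{thm:intro1} holds degree by degree, in both settings.

\begin{prop}
\label{prop:converse}
Suppose that $\theta(g)$ is invertible for some $g\in\g$, and that $(\JJ^i_1)_{(o)}\subseteq(\JJ^0_1)_{(o)}$. Then $X$ has trivial resonance in degree $i$.
\end{prop}

\begin{proof}
Rescale $g$ so that $1$ is an eigenvalue of $\theta(g)$. If the resonance is not trivial, there are non-zero classes $\lambda_k\to0$ with $H^i(\C_{\lambda_k})\ne0$. Put $\varphi_k=\lambda_k\otimes g\in\Rep(\n_1,\g)$. Then $E(\varphi_k)\to o$. The weights of $V_{\varphi_k}$ are the non-zero classes $\mu\lambda_k$, where $\mu$ is an eigenvalue of $\theta(g)$. By Theorem \ref{thm:weights}, $E(\varphi_k)\in\JJ^i_1\setminus\JJ^0_1$ for large $k$, contrary to the assumption.
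\end{proof}

\begin{corollary}
\label{cor:sl2}
Let $A$ be a connected, finite-dimensional $\cdga$ satisfying {\rm(H1)}. Then $\F(A,\fsl_2)_{(0)}=\F^1(A,\fsl_2)_{(0)}$. For every representation $\theta$ of $\fsl_2$ and every $i$ with $H^i(A)\ne0$, we have $\RR^i_1(A,\theta)_{(0)}=\Pi(A,\theta)_{(0)}$.
\end{corollary}

\begin{proof}
A nilpotent subalgebra of $\fsl_2$ has dimension at most one. Hence $\Rep(\n,\fsl_2)$ consists of the tensors $\eta\otimes g$ with $\eta\in H^1$. Such a tensor lies in $\Pi(\n,\theta)$ exactly when $\eta=0$ or $\det\theta(g)=0$. Now apply Theorem \ref{thm:main}.
\end{proof}

The next example shows that (H1) cannot be weakened by leaving out the top degree. It also shows that the assumption $b_{q+1}=0$ in Theorem \ref{thm:main} cannot be dropped.

\begin{example}
\label{ex:affine}
Let $A=\C\oplus A^1\oplus A^2$, where $A^1$ has basis $a_1,\dots,a_5$ and $A^2$ has basis $a_1a_2$, $a_1a_3$, $a_2a_3$, $a_1a_4$, $a_2a_5$. All other products $a_ja_k$ with $j<k$ are zero. Set
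\[
da_1=da_2=0,\quad da_3=-a_1a_2,\quad da_4=-a_1a_3,\quad da_5=-a_2a_3 .
\]
Let $\lambda=\alpha a_1+\beta a_2\ne0$. The element $\sum p_ja_j$ is $d_\lambda$-closed if and only if
\[
p_3=\alpha p_2-\beta p_1,\quad p_4=\alpha p_3,\quad p_5=\beta p_3,\quad \alpha p_4=\beta p_5=0 .
\]
These equations force $p_3=p_4=p_5=0$, and then $\sum p_ja_j\in\C\lambda$. So $\RR^0_1(A)=\RR^1_1(A)=\{0\}$.

The connection $\sum a_j\otimes g_j$ is flat if and only if
\[
g_3=[g_1,g_2],\quad g_4=[g_1,g_3],\quad g_5=[g_2,g_3],\quad [g_1,g_4]=[g_2,g_5]=0 .
\]
Let $e,f\in\fsl_2$ be the standard nilpotent generators. Taking $g_1=se$ and $g_2=sf$, we obtain a curve of flat connections $\omega_s$ through $0$. For $s\ne0$ the $g_j$ span $\fsl_2$, so $\omega_s$ lies neither in $\F^1(A,\fsl_2)$ nor in $\RR^0_1(A,\ad)$. The derivative of $\omega_s$ in $s$ is a $1$-cocycle with adjoint coefficients. It is not a coboundary for $s\neq0$, since coboundaries are tangent to the conjugation orbit, while the invariant $\tr(g_1g_2)=s^2$ has non-zero derivative. Hence $\omega_s\in\RR^1_1(A,\ad)\setminus\RR^0_1(A,\ad)$ for all $s\ne0$.
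\end{example}

\section{Solvmanifolds and Lie algebras}
\label{sec:solv}

We use two rank one results of Papadima and Paunescu. If $\pi$ is virtually polycyclic, then each set $\VV^i_1(K(\pi,1))$ is finite \cite[Theorem 3.5]{PP}. If $\CC^\bullet\h$ is the cochain algebra of a finite-dimensional complex Lie algebra $\h$, then each set $\RR^i_1(\CC^\bullet\h)$ is finite \cite[Proposition 4.2]{PP}.

\begin{theorem}
\label{thm:solv}
Let $\pi$ be a virtually polycyclic group with complex Malcev Lie algebra $\n$, and let $X=K(\pi,1)$; for instance, $X$ may be a solvmanifold. Let $\iota\colon\GG\to\GL(V)$ be a rational representation of an arbitrary linear algebraic group, with tangent map $\theta$. Then $\Hom(\pi,\GG)_{(1)}\simeq\Rep(\n,\g)_{(0)}$. The germ $\VV^i_1(X,\iota)_{(1)}$ is empty if $H^i(\pi,\C)=0$, and corresponds to $\Pi(\n,\theta)_{(0)}$ otherwise.
\end{theorem}

\begin{proof}
The group $\pi$ has a classifying space of finite type, and its Betti numbers vanish above the Hirsch length. By the first result quoted, $X$ has trivial resonance in all degrees. So Theorem \ref{thm:intro2} applies.
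\end{proof}

\begin{theorem}
\label{thm:lie}
Let $\h$ be a finite-dimensional complex Lie algebra, with largest nilpotent quotient $\n$. For every $\theta\colon\g\to\gl(V)$, we have $\F(\CC^\bullet\h,\g)_{(0)}\simeq\Rep(\n,\g)_{(0)}$. The germ $\RR^i_1(\CC^\bullet\h,\theta)_{(0)}$ is empty if $H^i(\h)=0$, and corresponds to $\Pi(\n,\theta)_{(0)}$ otherwise.
\end{theorem}

\begin{proof}
The holonomy Lie algebra of $\CC^\bullet\h$ is $\h$. By the second result quoted, Theorem \ref{thm:intro1} applies.
\end{proof}

For $\g=\fsl_2$ and $b_1>0$, the proof of Corollary \ref{cor:sl2} identifies the pair $\bigl(\Rep(\n,\g),\Pi(\n,\theta)\bigr)$ with the cones on $\PP(H^1)\times\PP(\fsl_2)$ and on $\PP(H^1)\times\{\det\circ\,\theta=0\}$. These are the descriptions found in \cite{PP}. In higher rank the answer is richer. If $\n$ is abelian, for example, we get the variety of commuting $b_1$-tuples in $\g$, and inside it the tuples having a common null vector in $V$.

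\section{Higher depth}
\label{sec:depth}

In this section $X$ has trivial resonance in all degrees, and $b_i=0$ for large $i$. By \eqref{eq:zero}, the germs of all depths are determined by the cohomology of the nilpotent modules $V^0_\varphi$.

We begin with rank two. For $0\ne\eta\in H^1$, let $L^j(\eta)$ be the $j$-th cohomology of the complex of free $\C[[t]]$-modules with differentials $D_j(t\eta)$. The matrices $D_j(t\eta)$ are convergent and give an exact complex for small $t\ne0$, so each $L^j(\eta)$ has finite length. Fix $i$, and write
\[
L^i(\eta)\oplus L^{i+1}(\eta)\simeq\bigoplus_s\C[[t]]/(t^{e_s}),\qquad e_s=e_s(\eta)\ge1 .
\]

\begin{prop}
\label{prop:sl2}
There are exactly $b_i$ exponents $e_s$. Let $V$ be the direct sum of irreducible $\fsl_2$-modules of dimensions $n_1,\dots,n_k$. For $\varphi=\eta\otimes g\ne0$ close to $0$,
\[
h^i(V_\varphi)=
\begin{cases}
b_i\cdot\#\{j\mid n_j\ \text{is odd}\}&\text{if $g$ is semisimple,}\\[2pt]
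\sum_{j,s}\min(n_j,e_s(\eta))&\text{if $g$ is nilpotent.}
\end{cases}
\]
\end{prop}

\begin{proof}
Let $J_n=\C[t]/(t^n)$, with $x\in\n$ acting as multiplication by $\eta(x)t$. Its cochain complex is the reduction modulo $t^n$ of the complex above. So there is an exact sequence
\[
0\to L^i(\eta)/t^nL^i(\eta)\to H^i(J_n)\to\ker\bigl(t^n\colon L^{i+1}(\eta)\to L^{i+1}(\eta)\bigr)\to0,
\]
which gives $h^i(J_n)=\sum_s\min(n,e_s)$. Taking $n=1$ proves the first assertion.

If $g$ is nilpotent, it acts on each irreducible summand as a single Jordan block, and $V_\varphi\simeq\bigoplus_jJ_{n_j}$. If $g$ is semisimple, then $V_\varphi^0=\ker\theta(g)$ is a trivial module, to which each odd-dimensional summand contributes one dimension. In this case we conclude by \eqref{eq:zero}.
\end{proof}

\begin{theorem}
\label{thm:depth}
The germ $(\JJ^i_r)_{(o)}$ corresponds to $\Pi(\n,\theta)_{(0)}$ in each of the following cases:
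\begin{enumerate}
\item $1\le r\le\lceil b_i/\dim V\rceil$;
\item $\g=\fsl_2$ and $1\le r\le b_i$;
\item $i=1$ and $1\le r\le b_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\JJ^i_r\subseteq\JJ^i_1$, it suffices by Theorem \ref{thm:main} to show that $h^i(V_\varphi)\ge r$ for all $\varphi\in\Pi(\n,\theta)$ near $0$. Put $U=V^0_\varphi\neq0$. Case (1) follows from Proposition \ref{prop:twist} with $W=\C$. Case (2) follows from Proposition \ref{prop:sl2}, the point $\varphi=0$ being clear.

In case (3), let $R$ be the ring of holomorphic germs at $0\in H^1$. It is a regular local ring of dimension $b_1>0$. The cochain complexes of the modules $U\otimes\C_\lambda$ form a complex of free $R$-modules. After splitting off contractible summands, its first differential is an $h^1(U)\times h^0(U)$ matrix with entries in the maximal ideal, and $h^0(U)\ge1$. This matrix is injective at all small $\lambda\neq0$, because $H^0(U\otimes\C_\lambda)=0$ there. Its minors of size $h^0(U)$ therefore generate an ideal of height $b_1$. On the other hand, a proper ideal generated by the maximal minors of an $a\times b$ matrix, $a\geq b$, has height at most $a-b+1$ \cite[Theorem 13.10]{Ma}. Hence $b_1\le h^1(U)-h^0(U)+1\le h^1(U)$.
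\end{proof}

\begin{remark}
\label{rem:beh}
The range $r\le b_i$ is the largest that could hold for all $\theta$, as the case $\dim V=1$ shows. To see what a general statement in this range would involve, let $A$ be the exterior algebra on $n$ generators of degree one with $d=0$, which models the $n$-torus, and let $\g=\gl(V)$. Flat connections are commuting $n$-tuples, and \eqref{eq:complex} is their Koszul complex. A nilpotent tuple makes $V$ a module of finite length over $S=\C[[x_1,\dots,x_n]]$, with $h^i(V)=\dim\Tor^S_{n-i}(V,\C)$. Every module of finite length arises in this way, and rescaling moves the tuple arbitrarily close to $0$ without changing $h^i$.

Consequently, the conclusion of Theorem \ref{thm:depth} holds for this $A$, for all $V$, all $i$ and all $1\le r\le b_i=\binom ni$, if and only if $\dim\Tor^S_j(U,\C)\ge\binom nj$ for all $j$ and all non-zero $S$-modules $U$ of finite length. This is the Buchsbaum--Eisenbud--Horrocks conjecture for $S$ \cite{BE}. Walker \cite{W} proved the inequality obtained by summing over $j$. As far as we know, the conjecture itself is open for general $n$.
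\end{remark}

\end{document}
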